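# Uniqueness of protected couplings in half-maximal supersymmetric string vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact $(\nabla\Phi)^4$ and $\nabla^2(\nabla\Phi)^4$ couplings of the heterotic string on $T^7$ have been conjectured to be genus-one and genus-two modular integrals. We prove that, up to one normalization constant, these integrals are the only U-duality invariant solution of the supersymmetric Ward identities with at most power-like singularities at loci of enhanced gauge symmetry. No further perturbative input and no growth condition at the cusps is needed. Uniqueness extends to the $\mathbb Z_2$ CHL orbifold and, under a polynomial growth assumption, to the $\mathbb Z_3$, $\mathbb Z_5$ and $\mathbb Z_7$ orbifolds.

---

Three-dimensional string vacua with 16 supercharges are expected to be invariant under an arithmetic U-duality group [1], and their lowest higher-derivative couplings obey differential equations imposed by supersymmetry. For the heterotic string on $T^7$, Obers and Pioline proposed an exact four-derivative coupling [2]. Bossard, Cosnier-Horeau and Pioline proposed an exact six-derivative coupling, and showed that its large radius expansion contains the index of 1/4-BPS dyons [3]. They later extended both formulae to $\mathbb Z_N$ CHL orbifolds with $N=2,3,5,7$ [4,5].

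These formulae pass many checks, but they have remained conjectures. Another solution of the same constraints might differ from them by a cusp form, which perturbation theory cannot see. It might also have different singularities in the interior of moduli space, an issue raised in [4]. In maximal supergravity, cusp forms can sometimes be excluded by the sign of the Laplace eigenvalue [6], but here that sign allows them. For Grassmannians of 2-planes, converse theorems for Borcherds products are available [7], and Borcherds lifts have recently been used to constrain couplings in $D=8$ [8]. These results do not cover the Grassmannian of 8-planes, nor genus two.

In this letter we exclude both possibilities. We first show that the Ward identities fix the form of the singularities. We then show that a smooth solution of the homogeneous equations vanishes, by integrating by parts on a dense family of compact cycles. Restriction to dense families of subvarieties is a classical method for holomorphic modular forms, going back to Freitag (see [9]). The cycles are of the standard kind used in [10].

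Let $\Lambda$ be a lattice of signature $(p,8)$ with $p\ge6$, and let $\Gamma$ be a congruence subgroup of its automorphism group. The moduli space is $\Gamma\backslash G_{p,8}$, where $G_{p,q}=O(p,q)/O(p)\times O(q)$. For the heterotic string on $T^7$, $\Lambda$ is the even self-dual lattice $\Lambda_{24,8}$ and $\Gamma=O(24,8,\mathbb Z)$. The couplings are a symmetric tensor $F_{abcd}$ and a tensor $G_{ab,cd}=G_{ba,cd}=G_{cd,ab}$ with $G_{(ab,c)d}=0$. The proposal of [2,3] is

$$
F^{(24,8)}_{abcd}=\int_{\mathcal F_1}\frac{d\rho_1d\rho_2}{\rho_2^2}\frac{\Theta_1[P_{abcd}]}{\Delta},\qquad
G^{(24,8)}_{ab,cd}=\int_{\mathcal F_2}\frac{d^3\Omega_1d^3\Omega_2}{|\Omega_2|^3}\frac{\Theta_2[P_{ab,cd}]}{\Phi_{10}} . \tag{1}
$$

Here $\Theta_h[P]$ is the genus-$h$ theta series of $\Lambda_{24,8}$ with a quartic insertion, and the integrals are normalized and regularized as in [3].

We regard tensors as functions of an orthonormal frame $g=(v_a,v_{\hat a})$ of $\Lambda\otimes\mathbb R$, covariant under $O(p)$ and invariant under $O(8)$. A vector $Q$ has components $Q_{La},Q_{R\hat a}$ in this frame. The covariant derivatives of [3] are left-invariant vector fields $X_{a\hat b}=2\mathcal D_{a\hat b}$, with

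$$
X_{a\hat b}Q_{Lc}=\delta_{ac}Q_{R\hat b},\quad X_{a\hat b}Q_{R\hat c}=\delta_{\hat b\hat c}Q_{La},\quad
[X_{a\hat c},X_{b\hat d}]=\delta_{\hat c\hat d}J_{ab}+\delta_{ab}\hat J_{\hat c\hat d}, \tag{2}
$$

where $J$ and $\hat J$ generate $O(p)$ and $O(8)$. Set $S_{ef}=X_{(e}{}^{\hat g}X_{f)\hat g}$, with symmetrizations of weight one. The Ward identities of [3–5], analogous to those found for type IIB on K3 in [11], read

$$
S_{ef}F_{abcd}=-6\delta_{ef}F_{abcd}-16\,\delta_{e)(a}F_{bcd)(f}+12\,\delta_{(ab}F_{cd)ef}, \tag{3}
$$

$$
\begin{aligned}
S_{ef}G_{ab,cd}={}&-10\delta_{ef}G_{ab,cd}-4\big[\delta_{e)(a}G_{b)(f,cd}+\delta_{e)(c}G_{d)(f,ab}\big]\\
&+2\big[\delta_{ab}G_{ef,cd}+\delta_{cd}G_{ef,ab}-2\delta_{a)(c}G_{ef,d)(b}\big]+\Sigma_{ef;ab,cd}(F),
\end{aligned} \tag{4}
$$

$$
X_{[e}{}^{[\hat e}X_{f]}{}^{\hat f]}F=0,\qquad X_{[e}{}^{[\hat e}X_f{}^{\hat f}X_{g]}{}^{\hat g]}G=0 . \tag{5}
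$$

All we need to know about the source $\Sigma(F)$ is that it is quadratic in $F$.

It is convenient to treat the two couplings together. Let $\Psi$ stand for the polynomial $F_{abcd}y^1_ay^1_by^1_cy^1_d$ (case $n=1$) or $G_{ab,cd}y^1_ay^1_by^2_cy^2_d$ (case $n=2$). The second depends only on $y^1\wedge y^2$. Equation (3), and equation (4) without its source, both become

$$
S_{ef}\Psi=T_{ef}\Psi,\qquad
T_{ef}=n(n-7)\delta_{ef}+(2n-6)\sum_{i=1}^n y^i_{(e}\partial^i_{f)}+\sum_{i,j=1}^n(y^i\!\cdot y^j)\,\partial^i_e\partial^j_f . \tag{6}
$$

For fixed $e$, the matrix $T_{ee}$ is triangular with respect to the degree $j$ in the variables $y^i_e$. Its diagonal entries are

$$
(j+n)(j+n-7),\qquad 0\le j\le 4/n . \tag{7}
$$

The couplings are singular where charged states become massless. Let $\mathcal R$ be a $\Gamma$-invariant set of primitive vectors of positive, bounded norm. The loci $D_Q=\{Q_R=0\}$ with $Q\in\mathcal R$ have codimension 8 and form a locally finite family. We call a tensor *admissible* if:

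- it is $\Gamma$-invariant, and smooth away from these loci;
- for some fixed $M$, it is $O(|Q_R|^{-M})$ near each point of $D_Q$ that lies on no other locus.

For $\Lambda_{24,8}$, the set $\mathcal R$ consists of the roots, $Q^2=2$. We take from [3–5] that the integrals (1) and their CHL analogues are admissible solutions of (3)–(5); see §3.2 of [4], and §3.3 and Appendix B of [5]. Our results are as follows.

**Theorem 1.** *For the heterotic string on $T^7$, every admissible solution of (3) and (4) has the form $(F,G)=(\lambda F^{(24,8)},\lambda^2G^{(24,8)})$, with $\lambda$ constant.*

**Theorem 2.** *For any $\Lambda$, $\Gamma$ and $\mathcal R$ as above, an admissible solution of (3) behaves near a generic point of $D_Q$ as*

$$
F_{abcd}=a_Q\,\frac{Q_{La}Q_{Lb}Q_{Lc}Q_{Ld}}{|Q_R|^6}+O(|Q_R|^{-5}), \tag{8}
$$

*with a constant residue $a_Q$. Two admissible solutions $(F,G)$ of (3) and (4) with the same residues coincide in each of the following cases.*

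*(a) $\Lambda\otimes\mathbb Q$ contains eight hyperbolic planes plus the diagonal form $\langle1,1,1,2,2,2\rangle$, as an orthogonal sum.*

*(b) Both solutions obey (5), and their difference grows at most polynomially towards the cusps.*

## Singularities at loci of enhanced gauge symmetry

We begin with the following statement.

*Let $\Psi$ be an admissible solution of (6). If $n=2$, it extends smoothly to all of $G_{p,8}$. If $n=1$, it obeys (8), and it extends smoothly when all $a_Q$ vanish.*

Fix $Q\in\mathcal R$, and let $D_Q^\circ$ be the part of $D_Q\cong G_{p-1,8}$ that lies on no other locus. It is connected, since its complement has codimension 8. Let $h$ run over frames with $v_1=Q/|Q|$, and set

$$
\psi(h,x)=\Psi(h\,b(x)),\qquad b(x)=\exp(x^{\hat a}X_{1\hat a}),\qquad r=|x| ,
$$

so that $|Q_R|=|Q|\sinh r$. At fixed $h$, the $x^{\hat a}$ are normal coordinates on a hyperbolic space $H^8$, whose Laplacian is $S_{11}$. The $(1,1)$ component of (6) is therefore $\Delta_{H^8}\psi=T_{11}\psi$, with $T_{11}$ a constant matrix.

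Decompose $\psi$ into spherical harmonics of degree $\ell$ on $S^7$. The radial equation has a regular singular point at $r=0$, with exponents $\ell$ and $-6-\ell$. Admissibility bounds the degree of the singular modes. Their coefficients are smooth in $h$, because they are determined by Cauchy data on a small sphere. After subtracting them, what remains solves a Dirichlet problem in a small ball and is smooth in $(h,x)$.

Suppose that some singular mode is present, and let $L$ be the largest degree that occurs over $D_Q^\circ$. Then

$$
\psi=r^{-6-2L}A(h,x)+O(r^{-5-L}), \tag{9}
$$

where $A\not\equiv0$ is a homogeneous harmonic polynomial of degree $L$ in $x$. This expansion may be differentiated in $h$ and $x$.

For $\alpha\ge2$, let $Y_{\alpha\hat a}$ be the derivative $X_{\alpha\hat a}$ acting on $h$ at fixed $x$. By (2),

$$
Y_{\alpha\hat a}=\mathrm{Ad}(b^{-1})X_{\alpha\hat a}=X_{\alpha\hat a}-x_{\hat a}J_{1\alpha}+O(x^2),
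$$

where the omitted terms involve only $X_{\alpha\hat b}$ and $J_{1\alpha}$. We also have $X_{1\hat a}=\partial/\partial x^{\hat a}$ to leading order, and $[J_{1\alpha},X_{\alpha\hat a}]=X_{1\hat a}$ (no sum on $\alpha$). Counting $x$ with degree $1$ and $\partial_x$ with degree $-1$, we obtain

$$
S_{1\alpha}=Y_{\alpha\hat a}\frac{\partial}{\partial x^{\hat a}}+(\text{degree}\ge0),\qquad
S_{\alpha\alpha}=Y_{\alpha\hat a}Y_{\alpha\hat a}+x\cdot\partial_x+(\text{degree}\ge1). \tag{10}
$$

Insert (9) in (6) and keep the most singular terms. The $(1,\alpha)$ equation gives $(6+2L)\,x^{\hat a}Y_{\alpha\hat a}A=r^2\,Y_{\alpha\hat a}\partial A/\partial x^{\hat a}$. This is a polynomial identity, so it can be evaluated on complex null vectors $\xi$. Together with the $(\alpha,\alpha)$ equation, it yields

$$
\xi^{\hat a}Y_{\alpha\hat a}A(h,\xi)=0\quad(\xi^2=0),\qquad
(Y_{\alpha\hat a}Y_{\alpha\hat a}-6-L)A=T_{\alpha\alpha}A . \tag{11}
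$$

The symbol of the first equation, at a complex covector $\zeta\ne0$, is $A\mapsto(\zeta_\alpha\cdot\xi)A(\xi)$. It is injective, because the null cone is irreducible and spans $\mathbb C^8$, and a harmonic polynomial is determined by its values on that cone. By the Nullstellensatz, all derivatives of $A$ of some fixed order are then determined by lower ones. In other words, the system is of finite type [12].

The system is also invariant under the transitive action of $O(p-1,8)$ on $D_Q$. Its germs of solutions therefore form a local system of finite rank. Since $D_Q$ is contractible and $D_Q^\circ$ is connected, $A$ extends to all of $D_Q$, and it belongs to a finite-dimensional representation of $SO_0(p-1,8)$.

Now $A$ is invariant under the stabilizer of $Q$ in $\Gamma$, which is a lattice in $O(p-1,8)$. Borel's density theorem [13] states that a vector in a finite-dimensional representation of a connected semisimple group without compact factors, if fixed by a lattice, is fixed by the whole group. Hence $A$ does not depend on $h$. By covariance it is an $SO(8)$-invariant harmonic polynomial, so $L=0$.

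The second equation in (11) now reads $T_{\alpha\alpha}A=-6A$ for each $\alpha\geq2$. By (7), the top degree $j$ of $A$ in $y_\alpha$ must satisfy $j+n=1$ or $j+n=6$.

- For $n=2$ this is impossible, since $0\le j\le2$. There is no singular mode.
- For $n=1$ it forces $j=0$ for every $\alpha$. Then $A$ is a constant multiple of $(y_1)^4$, which is (8). If $a_Q=0$, there is no singular mode.

It remains to treat the union $Z$ of the pairwise intersections of the loci, which has codimension 16. Assume that $\Psi$ is smooth outside $Z$. Over a point of $Z$, choose a frame $g_0$ whose vector $v_1$ is not orthogonal to any of the finitely many $Q\in\mathcal R$ with $Q_R=0$ there. For small $\epsilon$, the sphere $\{g\,b(x):|x|=\epsilon\}$ then avoids all the loci, for every $g$ near $g_0$.

For almost every such $g$, the 8-dimensional ball inside this sphere misses $Z$. The equation $\Delta_{H^8}\Psi=T_{11}\Psi$ then shows that the average of $\Psi$ over the sphere equals $\mathsf m_\epsilon\Psi(g)$, where $\mathsf m_\epsilon=1+O(\epsilon^2)$ is a constant matrix. The average is smooth in $g$, so $\Psi$ extends smoothly across $Z$. This proves the statement.

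## Exact $(\nabla\Phi)^4$ couplings in $D=3$

The Ward identity (6) closes on smaller Grassmannians. If all unhatted indices are restricted to $1,\dots,m$, it involves only components with indices in this range, and only derivatives along $O(m,8)$.

With this restriction, write $F_{ab}=F_{abcc}$, $F_0=F_{aa}$ and $\hat F_{ab}=F_{ab}-\delta_{ab}F_0/m$. One trace of (3) gives

$$
S_{ef}F_{ab}=-6\delta_{ef}F_{ab}-8\,\delta_{e)(a}F_{b)(f}+2\delta_{ab}F_{ef}+2m\,F_{abef}. \tag{12}
$$

Contracting once more, in the two possible ways, we find

$$
S_{ef}F_0=-6\delta_{ef}F_0+4(m-2)F_{ef},\qquad S_{ef}F_{ef}=-2(m+4)F_0 .
$$

In particular $S_{ee}F_0=-2(m+4)F_0$, so that $S_{ef}\hat F_{ef}=-2(m+4)\frac{m-1}{m}F_0$.

Suppose that these components, which we may take to be real, are smooth functions on a compact quotient of $O(m,8)$. The operators $S_{ef}$ are symmetric for the Haar measure, so $\int\hat F_{ef}S_{ef}F_0=\int F_0S_{ef}\hat F_{ef}$. This gives the Bochner-type identity

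$$
4(m-2)\,\|\hat F_{ef}\|^2+\frac{2(m+4)(m-1)}{m}\,\|F_0\|^2=0 . \tag{13}
$$

For $m\ge3$ both terms must vanish. Then $F_{ab}=0$, and (12) gives $F_{abef}=0$.

To find compact quotients, take $m=3$ and let $U$ be the 11-dimensional space over $\mathbb Q(\sqrt2)$ with quadratic form

$$
t_1^2+t_2^2+t_3^2-\sqrt2\,(t_4^2+\dots+t_{11}^2). \tag{14}
$$

For $t=a+b\sqrt2$ one has $\mathrm{Tr}\,t^2=2a^2+4b^2$ and $\mathrm{Tr}(-\sqrt2\,t^2)=-8ab$. The trace of (14) is thus the rational form in condition (a) of Theorem 2. Under that condition, $U$ embeds in $\Lambda\otimes\mathbb Q$. The condition holds for $\Lambda_{24,8}=E_8\oplus E_8\oplus I\!I_{8,8}$, because $E_8\otimes\mathbb Q\cong\langle1\rangle^8$ and $\langle1,1\rangle\cong\langle2,2\rangle$.

The real span of $U$ splits as $U_1\oplus U_2$, with signatures $(3,8)$ and $(11,0)$. Since $U_2$ is definite, (14) has no non-trivial zero over $\mathbb Q(\sqrt2)$. Arithmetic subgroups of $SO(U)$ are therefore cocompact in $SO(3,8)\times SO(11)$, by Godement's criterion [14]. In particular, $\Gamma\cap SO(U)$ projects to a cocompact lattice $\Gamma_U\subset SO(3,8)$.

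Consider frames in which $v_1,v_2,v_3$ and the eight $v_{\hat a}$ span $U_1$. Components with indices in $\{1,2,3\}$ do not depend on the remaining $v_a$. For a smooth $\Gamma$-invariant tensor, they are therefore smooth functions on the compact space $\Gamma_U\backslash O(3,8)$, and (13) applies.

The same holds with $U$ replaced by its image under any rational isometry of $\Lambda\otimes\mathbb Q$. Rational isometries are dense in $O(p,8)$, since reflections generate this group and can be approximated by rational reflections. So the frames obtained in this way are dense. A smooth invariant solution of (3) thus has $F_{1111}=0$ in every frame, and hence vanishes.

The difference of two admissible solutions with equal residues is smooth, by the previous section. Under condition (a), it is zero.

For $\Lambda_{24,8}$, the roots form a single $\Gamma$-orbit by Eichler's criterion [15], so there is only one residue. In (1), the pole of $1/\Delta$ combines with the vectors $\pm Q$ to give the leading singularity

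$$
2\,Q_{La}Q_{Lb}Q_{Lc}Q_{Ld}\int^\infty d\rho_2\,\rho_2^2\,e^{-2\pi\rho_2Q_R^2}\sim\frac{Q_{La}Q_{Lb}Q_{Lc}Q_{Ld}}{2\pi^3|Q_R|^6}.
$$

This residue is non-zero. Every admissible solution of (3) is therefore $\lambda F^{(24,8)}$, with $\lambda=2\pi^3a_Q$.

## Exact $\nabla^2(\nabla\Phi)^4$ couplings in $D=3$

We next consider two admissible solutions of (4) with the same $F$. Their difference, which we again call $G$, solves (6) with $n=2$. It is smooth everywhere, even if the two solutions were not assumed to have the same singularities.

Restrict the indices to $1,\dots,m$ as before. Write $G_{ab}=G_{ab,cc}$, $G_0=G_{aa}$ and $\hat G_{ab}=G_{ab}-\delta_{ab}G_0/m$. The cyclic identity implies $G_{ab,ab}=-\frac12G_0$. One trace of the homogeneous equation gives

$$
S_{ef}G_{ab}=-10\delta_{ef}G_{ab}-4\,\delta_{e)(a}G_{b)(f}+2\delta_{ab}G_{ef}+2(m-4)G_{ef,ab}. \tag{15}
$$

The two further contractions are

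$$
S_{ef}G_0=-10\delta_{ef}G_0+4(m-3)G_{ef},\qquad S_{ef}G_{ef}=-3(m+2)G_0 .
$$

Hence $S_{ee}G_0=-6(m+2)G_0$ and $S_{ef}\hat G_{ef}=-3\frac{m^2-4}{m}G_0$. Integrating by parts on a compact quotient, we find

$$
4(m-3)\,\|\hat G_{ef}\|^2+\frac{3(m^2-4)}{m}\,\|G_0\|^2=0 . \tag{16}
$$

For $m\ge5$, (16) and (15) force all components to vanish. On the cycles constructed above we have $m=3$, and (16) gives only $G_0=0$. This turns out to be enough.

Set $K_{ij}=G_{ii,jj}$, with no sum. By density of the cycles,

$$
K_{12}+K_{13}+K_{23}=0 \tag{17}
$$

holds at every point and for every orthonormal triple. Among four orthonormal vectors, add (17) for the triples $123$ and $124$, and subtract it for $134$ and $234$. The result is $K_{12}=K_{34}$.

Since $p\ge5$, we can use a fifth vector, and then $K_{12}$, $K_{13}$ and $K_{23}$ all equal $K_{45}$. By (17) they vanish. So the polynomial $\Psi(y^1,y^2)$ vanishes on all orthonormal pairs. It depends only on $y^1\wedge y^2$, and therefore $G=0$.

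This proves case (a) of Theorem 2. It also completes the proof of Theorem 1: the source is quadratic, so $\lambda^2G^{(24,8)}$ is an admissible solution of (4) for $F=\lambda F^{(24,8)}$, and there is no other.

## Exact couplings in CHL orbifolds

The $\mathbb Z_N$ orbifolds with $N=2,3,5,7$ have $p=16,12,8,6$ respectively. For $N=2$ the lattice is $E_8[2]\oplus I\!I_{1,1}[2]^{\oplus2}\oplus I\!I_{6,6}$ [4]. It satisfies condition (a), since $E_8[2]\otimes\mathbb Q\cong\langle2\rangle^8$. The other three lattices are too small to contain (14), and for them we need case (b).

By the analysis of singularities, it suffices to show that a smooth $\Gamma$-invariant solution $\Psi$ of (5) and (6) with polynomial growth vanishes. We shall show that it is square-integrable.

The $O(8)$-invariant elements of the enveloping algebra act on $\Psi$ as polynomials in $S_{ef}$ and $J_{ef}$, by the invariant theory of $O(8)$. They therefore preserve the finite-dimensional span of its components. So $\Psi$ is finite under the center of the enveloping algebra, and is an automorphic form.

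We use two standard results.

1. *Langlands' criterion* [16]. Consider the constant term of $\Psi$ along the stabilizer of a rational isotropic $k$-plane. When the plane is rescaled by $R$, it is a finite sum of terms $R^\sigma$ times powers of $\log R$. The form $\Psi$ is square-integrable if, for all such planes and terms,
$$
\mathrm{Re}\,\sigma<\tfrac12k(p+7-k). \tag{18}
$$

2. *Casselman's subrepresentation theorem* [17], applied to the Levi subgroup. Each such exponent has the form $\sigma=s_1+\dots+s_k$, where $s$ belongs to a non-zero solution $\Psi_s$ of the same equations with
$$
\Psi_s(\mathsf n\,\mathsf a\,g)=\prod_iR_i^{s_i}\,\Psi_s(g).
$$
Here $\mathsf n$ lies in the maximal unipotent subgroup, and $\mathsf a=\exp\sum_i\log R_i\,X_{i\hat\imath}$ with $i\le\min(p,8)$.

The exponents $s$ obey two sets of constraints. The first comes from (5). On $O(8)$-invariant functions, the operators in (5) coincide up to a constant with the Pfaffian Casimirs of the subgroups $O(n+1,n+1)$, since the remaining terms of the Pfaffian contain a factor $\hat J$. The Pfaffian acts on $\Psi_s$ as a multiple of the product of the relevant exponents, shifted by the Weyl vector $(n,\dots,1,0)$. Thus

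$$
(s_i-1)s_j=0\quad(n=1),\qquad (s_i-2)(s_j-1)s_l=0\quad(n=2),
$$

for all $i<j<l$. It follows that

$$
s=(1,\dots,1,u,0,\dots,0)\quad(n=1),\qquad s=(2,\dots,2,u,1,\dots,1,w,0,\dots,0)\quad(n=2), \tag{19}
$$

where the sequence may end before $u$ or $w$ is reached.

The second set comes from the quadratic Casimirs of the subgroups $O(k,8)$, namely $C_k=\sum_{e\le k}S_{ee}-\sum_{e<f\le k}J_{ef}^2$. Put $E_{ef}=\sum_iy^i_e\partial^i_f$, and let $d$ be the degree in the first $k$ coordinates. Using (6), $C_k$ acts on $\Psi_s$ as the matrix

$$
kn(n-7)+(2n-7)d+\sum_{e,f\le k}E_{ef}E_{fe}+\sum_{i,j}\sum_{e\le k<f}y^i_fy^j_f\,\partial^i_e\partial^j_e .
$$

The last term lowers $d$ and does not affect the spectrum. The third term is the Casimir of $GL(k)$, with eigenvalue $\sum_i\mu_i(\mu_i+k+1-2i)$. Here $\mu$ is a partition of $d$ with at most $k$ rows. It is contained in $(4)$ for $n=1$ and in $(2,2)$ for $n=2$, with equality when $k=p$. Comparing with the value of $C_k$ on $\prod R_i^{s_i}$, we find that for each $k$ there is a $\mu$ such that

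$$
\sum_{i\le k}s_i(s_i+2i-k-8)=\sum_{i\le n}(\mu_i+n-7)(\mu_i+n+1+k-2i). \tag{20}
$$

**The case $n=1$.** Let $u$ be in position $l$. Equation (20) with $k=l$ gives $u=\mu_1+1$ or $u=7-l-\mu_1$. Hence $\sigma\le k+5$. This implies (18), except when $p=6$ and $s=(6,0,\dots,0)$. That exponent is excluded by (20) with $k=p=6$, whose two sides would be $-36$ and $-20$.

**The case $n=2$.** Let $u$ and $w$ be in positions $l<l'$. Set $\nu_k=4-k/2$ and $c_k=(\mu_1+2-\nu_k)^2+(\mu_2+1-\nu_k)^2$, with $\mu$ the partition that occurs for that value of $k$. Equation (20) with $k=l$ and $k=l'$ becomes

$$
(u-\nu_l)^2+(\nu_l-1)^2=c_l,\qquad (u-\nu_{l'}-l'+l)^2+(w-\nu_{l'})^2=c_{l'} . \tag{21}
$$

For $k=1,\dots,8$, the number $c_k$ is at most $\frac{17}2,\,5,\,\frac92,\,5,\,\frac{17}2,\,13,\,\frac{37}2,\,25$ respectively.

If $l=1$, then $\mu_2=0$, so $u$ is real and $u\le5$. If $l\ge2$, then $(\mathrm{Im}\,u)^2\le4$ and $\mathrm{Re}\,u\le\nu_l+\sqrt{c_l}$.

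To bound $w$, note that $z^2+z'^2=c\ge0$ implies $(\mathrm{Re}\,z)^2\le c+(\mathrm{Im}\,z')^2$. Otherwise we would have both $|\mathrm{Re}\,z|>|\mathrm{Im}\,z'|$ and $|\mathrm{Im}\,z|>|\mathrm{Re}\,z'|$, and $z^2+z'^2$ could not be real. Therefore

$$
\mathrm{Re}\,w\le\nu_{l'}+\sqrt{c_{l'}+(\mathrm{Im}\,u)^2},
$$

where $\mathrm{Im}\,u=0$ if $l'=2$.

The largest of all these bounds is $\frac52+\sqrt{17/2}$, which is less than $\frac{11}2$. We conclude that $\mathrm{Re}\,\sigma\le5$ for $k=1$, and $\mathrm{Re}\,\sigma<2k+7$ for $k\ge2$. This implies (18) whenever $p\ge6$ and $k\le\min(p,8)$.

Thus $\Psi$ is square-integrable in both cases. All derivatives of a square-integrable automorphic form are square-integrable, so we may integrate by parts on $\Gamma\backslash O(p,8)$. The identities (13) and (16) then hold with $m=p\ge6$, and they give $\Psi=0$. This proves case (b) of Theorem 2.

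## Discussion

We have shown that supersymmetry, U-duality and the location of the singularities determine both protected couplings of the heterotic string on $T^7$, up to one constant $\lambda$. The tree-level four-derivative coupling sets $\lambda=1$. The one-loop and two-loop terms that motivated the ansatz (1) then follow from these assumptions, as do all instanton corrections. In particular, the 1/4-BPS instanton measure extracted from $1/\Phi_{10}$ in [3,5] is the only one compatible with them. The proof of Theorem 1 does not use the constraints (5), so in this model they are consequences of the second-order equations.

The assumptions themselves are not derived here. The Ward identities and U-duality are physical inputs, and the fact that the modular integrals solve the identities is taken from [3–5]. For the orbifolds, the inputs also include one residue $a_Q$ for each orbit of singular loci. For $N=3,5,7$ we needed polynomial growth as well, and we do not know whether that condition can be dropped.

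Theorem 2 applies equally to orbifolds of composite order with $p\ge6$, and reduces the determination of their couplings to finding one solution. Models with $p=4$ would need a new argument, since the last term of (15) vanishes there and leaves the traceless part of $G_{ab,cd}$ unconstrained.
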